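\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gnp}{G(n,p)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\langle #1\rangle}

\title[Randomly perturbed graphs without absorption]{Spanning bounded degree subgraphs of randomly perturbed graphs, without absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ottcher, Montgomery, Parczyk and Person proved that, for $\Delta\ge5$ and $p=\omega(n^{-2/(\Delta+1)})$, the union of $G(n,p)$ with an $n$-vertex graph of linear minimum degree contains, with high probability, any given $n$-vertex graph of maximum degree at most $\Delta$. We give a short proof from first principles. It uses no absorption, regularity or concentration inequality, and it quotes no embedding theorem. It consists of one random greedy embedding and a counting argument of Park and Pham, which we include.

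The proof works for all $\Delta\ge2$ and $p\ge Cn^{-2/(\Delta+1)}$, and needs only that the deterministic graph has positive density. It also gives the theorem of the same four authors on powers of Hamilton cycles.
\end{abstract}

\maketitle

\section{Introduction and Results}

A dense graph can miss a spanning subgraph for global reasons, for instance because it is bipartite. A sparse random graph tends to miss it for local reasons, such as a few vertices that lie in no triangle. The union of the two often has neither defect. Bohman, Frieze and Martin~\cite{BFM} began the study of such \emph{randomly perturbed graphs} by showing that linearly many random edges typically make a graph of linear minimum degree Hamiltonian.

This paper concerns the corresponding theorem for arbitrary spanning graphs of bounded degree, due to B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}. Their proof embeds most of the graph and then works to take in the leftover vertices. We show that this second phase disappears if the edges of the dense graph are used first, and are chosen at random.

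As usual, $\Gnp$ is the random graph on $[n]=\{1,\dots,n\}$ whose edges appear independently with probability $p$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. We write $\cF(n,\Delta)$ for the class of $n$-vertex graphs of maximum degree at most $\Delta$. We begin with the earlier work that bears on our proof.

\subsection{Thresholds in \texorpdfstring{$\Gnp$}{G(n,p)}}

The relevant parameter of a graph $H$ is its \emph{$1$-density}
\[
m_1(H)=\max\Big\{\frac{e(J)}{v(J)-1}\colon J\subseteq H,\ v(J)\ge2\Big\}.
\]
Frankston, Kahn, Narayanan and Park~\cite{FKNP}, building on work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, proved the fractional Kahn--Kalai conjecture. Their \emph{spread lemma} implies that a bounded degree graph $H$ on $n$ vertices appears in $\Gnp$ whp once $p=\omega(n^{-1/m_1(H)}\log n)$. Park and Pham~\cite{PP} proved the full conjecture by a simpler count, and Tran and Vu~\cite{TV} recast their argument as an induction.

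Among graphs of maximum degree at most $\Delta$, the largest $1$-density is $(\Delta+1)/2$. As observed in~\cite[Section~7]{FKNP}, it drops by a constant when $K_{\Delta+1}$ is excluded. Thus the cliques are the obstruction at $p=Cn^{-2/(\Delta+1)}$. The obstruction is real: the threshold for a $K_{\Delta+1}$-factor, determined by Johansson, Kahn and Vu~\cite{JKV}, exceeds $n^{-2/(\Delta+1)}$ by a power of $\log n$.

\subsection{Randomly perturbed graphs}

Using the regularity method, Balogh, Treglown and Wagner~\cite{BTW} showed that adding a graph of linear minimum degree removes this logarithm for factors. The main theorem of~\cite{BMPP} treats all graphs of bounded degree.

\begin{theorem}[B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}]\label{thm:BMPP}
Fix $\alpha>0$ and an integer $\Delta\ge5$. If $G$ is a graph on $[n]$ with $\delta(G)\ge\alpha n$, if $F\in\cF(n,\Delta)$, and if $p=\omega(n^{-2/(\Delta+1)})$, then whp $G\cup\Gnp$ contains a copy of $F$.
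\end{theorem}

The proof in~\cite{BMPP} decomposes $F$ into a sparse part and dense spots, following Ferber, Luh and Nguyen~\cite{FLN}. It then combines Riordan's embedding theorem~\cite{Riordan}, several applications of Janson's inequality, the hypergraph matching theorem of Aharoni and Haxell~\cite{AH}, and an absorption argument based on switching vertices.

Today a shorter proof can be assembled by treating the clique components of $F$ with~\cite{BTW} and the other components with~\cite{FKNP}. This route still needs a perfect clique tiling of a perturbed graph, and with it the regularity method of~\cite{BTW} or the absorption of~\cite{BMPP}. Han, Im, Wang and Zhang~\cite{HIWZ} have since replaced the minimum degree condition by positive density, for clique factors, bounded degree graphs and powers of Hamilton cycles among others. Their paper also uses an absorbing lemma, based on Montgomery's bipartite templates. (For this description of their method we rely on~\cite[Section~2]{CHMS}.)

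\subsection{Our Results}

We give a direct proof of the following statement.

\begin{theorem}\label{thm:main}
For every $\alpha>0$ and every integer $\Delta\ge2$ there is a constant $C$ with the following property. If $G$ is a graph on $[n]$ with $e(G)\ge\alpha n^2$, if $F\in\cF(n,\Delta)$, and if $p\ge Cn^{-2/(\Delta+1)}$, then whp $G\cup\Gnp$ contains a copy of $F$.
\end{theorem}

Since $\delta(G)\ge\alpha n$ gives $e(G)\ge\alpha n^2/2$, this contains Theorem~\ref{thm:BMPP}. In view of~\cite{HIWZ}, our contribution is the proof and not the weaker hypothesis.

The idea is as follows. Deleting one edge from each copy of $K_{\Delta+1}$ would make $F$ sparse enough for the spread lemma. The graph $G$ can supply only about $\eps n$ of these edges, for a small constant $\eps$, so we place that many first, at random. We then place the cliques which received no such edge, greedily, in a first round of random edges. The greedy process never runs short of room, because linearly many vertices must stay free to complete the cliques which did receive an edge. What remains of $F$ is $K_{\Delta+1}$-free, and one application of the spread lemma embeds all of it. No separate tiling theorem is needed, and no vertex is left to be absorbed.

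The same argument gives the second result of~\cite{BMPP}, again under the density condition of~\cite{HIWZ}.

\begin{theorem}\label{thm:cycles}
For every $\alpha>0$ and every integer $k\ge2$ there is $\eta>0$ with the following property. If $G$ is a graph on $[n]$ with $e(G)\ge\alpha n^2$, then whp $G\cup G(n,n^{-1/k-\eta})$ contains the $k$th power of a Hamilton cycle.
\end{theorem}

Several ingredients are borrowed. The separation of the cliques from the rest of $F$ comes from~\cite{FKNP}. The plan of taking a spread embedding of part of $F$ into the dense graph, and leaving the other edges to $\Gnp$, was used by Nenadov and Pham~\cite{NP}, and to our recollection also in~\cite{HIWZ}. The three lemmas of Section~\ref{sec:tools} are known and are credited there. The step that we have not seen elsewhere is to run the greedy clique packing \emph{inside} the random embedding, after the matching has been chosen. This is what replaces absorption.

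\subsection*{Organisation}
Section~\ref{sec:tools} states three lemmas, and Section~\ref{sec:tech} describes the random embedding. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:max} and, independently, Theorem~\ref{thm:cycles} in Section~\ref{sec:cycles}. The three lemmas are proved in full in Section~\ref{sec:aux}, so that no proof depends on a cited result. Section~\ref{sec:conclude} contains some remarks.

\subsection*{Notation}
We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. The graph $H-U$ arises by deleting a vertex set $U$, and $H\setminus M$ by deleting an edge set $M$ while keeping all vertices. An injection $\varphi\colon V(H)\to[n]$ sends $E(H)$ to a set $\varphi(E(H))\subseteq E(K_n)$. A \emph{$\rho$-random} subset of a set contains each element independently with probability $\rho$. Throughout, $n$ is large in terms of all constants, and our error probabilities are uniform in the graphs $G$ and $F$. The hypothesis $e(G)\ge\alpha n^2$ forces $\alpha<1/2$.

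\section{Tools}\label{sec:tools}

We use two standard notions of spread. The first is as in~\cite{FKNP}, and the second is due to Pham, Sah, Sawhney and Simkin~\cite{PSSS}.

\begin{definition}[Spread]
A random set $S\subseteq E(K_n)$ is \emph{$q$-spread} if $\PP(T\subseteq S)\le q^{|T|}$ for all $T\subseteq E(K_n)$. A random injection $\varphi\colon A\to[n]$ is \emph{$\theta$-vertex-spread} if $\PP(\varphi|_B=f)\le\theta^{|B|}$ for all $B\subseteq A$ and $f\colon B\to[n]$.
\end{definition}

A uniformly random bijection onto a set of $N$ vertices is $(3/N)$-vertex-spread, because for $1\le b\le N$ we have
\begin{equation}\label{eq:uniform}
N(N-1)\cdots(N-b+1)\ge(N!)^{b/N}\ge(N/3)^b.
\end{equation}

The first lemma passes from vertices to edges. It is the graph case of a proposition of Kelly, M\"uyesser and Pokrovskiy~\cite[Proposition~1.17]{KMP}.

\begin{lemma}\label{lem:edges}
Let $\lambda,\Delta\ge1$, $d>0$ and $n\ge\Delta\lambda^2$. Let $H$ be a graph with at most $n$ vertices, maximum degree at most $\Delta$ and $m_1(H)\le d$. If $\varphi\colon V(H)\to[n]$ is $(\lambda/n)$-vertex-spread, then $\varphi(E(H))$ is $q$-spread with $q=(\Delta\lambda^2/n)^{1/d}$.
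\end{lemma}

The second is a weak form of the spread lemma of~\cite{FKNP}. We shall have a power of $n$ to spare, so we give away a logarithm in return for a shorter proof.

\begin{lemma}[Spread lemma]\label{lem:spread}
Let $S\subseteq E(K_n)$ be a $q$-spread random set, let $\cH$ be the family of its possible values, and let $s=\lceil2\log_2n\rceil$. Then $\Gnp$ contains a member of $\cH$ with probability at least $1-4s^2q/p$.
\end{lemma}

The third is usually derived from Janson's inequality (compare~\cite[Theorem~4.9]{JLR}). We shall get it from the same count as Lemma~\ref{lem:spread}.

\begin{lemma}[Cliques in large sets]\label{lem:cliques}
For every integer $r\ge2$ and every $\beta\in(0,1)$ there is $C$ such that, if $p\ge Cn^{-2/r}$, then whp every set of at least $\beta n$ vertices of $\Gnp$ contains a copy of $K_r$.
\end{lemma}

\section{Main technical theorem}\label{sec:tech}

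We divide the edges of $F$ into three parts: a matching $M$, a union of components $F_1$, and the rest. The first two parts go into the dense graph and the third into the random graph.

\begin{theorem}[Main technical result]\label{thm:tech}
Fix $\alpha,d>0$ and $\Delta\ge1$, and put $\eps=\alpha/4$. Let $G$ be a graph on $[n]$ with $e(G)\ge\alpha n^2$. Let $F\in\cF(n,\Delta)$ be the vertex-disjoint union of graphs $F_1$ and $F_2$, where $F_1$ may be empty, and let $M$ be a matching in $F_2$ with $m\le\eps n$ edges. Suppose that
\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} $v(F_2)-2m\ge\eps n/2$,
\item\label{A2} $G-U$ contains a copy of $F_1$ for every set $U$ of $2m$ vertices, and
\item\label{A3} $m_1(F_2\setminus M)\le d$.
\end{enumerate}
If $p=\omega(n^{-1/d}\log^2n)$, then whp $G\cup\Gnp$ contains a copy of $F$.
\end{theorem}

\begin{proof}
Let $M=\{x_1y_1,\dots,x_my_m\}$. Without looking at $\Gnp$, define a random bijection $\varphi\colon V(F)\to[n]$ as follows.
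\begin{enumerate}[label=\emph{Step \arabic*.},leftmargin=*]
\item For $i=1,\dots,m$ in turn, choose $(\varphi(x_i),\varphi(y_i))$ uniformly among the ordered pairs of unused vertices that are adjacent in $G$.
\item Embed $F_1$ into $G$ on unused vertices, by any fixed rule. This is possible by~\ref{A2}.
\item Map the remaining vertices of $F_2$ to the unused vertices by a uniformly random bijection.
\end{enumerate}
Step~1 uses at most $2\eps n$ vertices, and these meet at most $2\eps n^2=\alpha n^2/2$ edges of $G$. So each choice in Step~1 is made among at least $\alpha n^2$ ordered pairs.

Put $\lambda=6/\eps$. We claim that the restriction of $\varphi$ to $V(F_2)$ is $(\lambda/n)$-vertex-spread. Given all earlier choices, a specified one of $x_i,y_i$ receives a prescribed image with probability at most $n/(\alpha n^2)\le\lambda/n$, and both receive prescribed images with probability at most $1/(\alpha n^2)\le(\lambda/n)^2$. Given Steps~1 and~2, any $b$ vertices in Step~3 receive prescribed images with probability at most $(\lambda/n)^b$, by~\ref{A1} and~\eqref{eq:uniform}. Multiplying these conditional bounds proves the claim.

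Let $H=F_2\setminus M$. By~\ref{A3} and Lemma~\ref{lem:edges}, the random set $\varphi(E(H))$ is $q$-spread with $q=O(n^{-1/d})$. By Lemma~\ref{lem:spread}, whp there is a possible outcome $\psi$ of $\varphi$ such that $\Gnp$ contains $\psi(E(H))$. Every possible outcome maps $M$ and $E(F_1)$ into $E(G)$, so $\psi$ embeds $F$ into $G\cup\Gnp$.
\end{proof}

Nothing is required of the distribution of $\varphi$ on $F_1$, since no edge of $F_1$ is sought in $\Gnp$. This is why Step~2 may be greedy.

\section{Spanning subgraphs with bounded maximum degree}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\Delta+1\ge3$ and $\eps=\alpha/4$. We may assume that $\Gnp$ contains $G_1\cup G_2$, where $G_1$ and $G_2$ are independent copies of $G(n,p/2)$. By Lemma~\ref{lem:cliques}, if $C$ is large then whp
\begin{equation}\label{eq:cliques}
\text{every set of at least $\eps n/2$ vertices contains a copy of $K_r$ in $G_1$.}
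\end{equation}
Fix such a $G_1$. We apply Theorem~\ref{thm:tech} to the dense graph $G\cup G_1$ and the random graph $G_2$.

Every copy of $K_r$ in $F$ is a component. Suppose there are $t$ of them, and let $m=\min\{t,\lfloor\eps n\rfloor\}$. Let $F_1$ consist of $t-m$ of these cliques, let $F_2=F-V(F_1)$, and let $M$ contain one edge from each of the $m$ copies of $K_r$ in $F_2$.

\smallskip
\emph{Condition~\ref{A1}.} If $m=t$, then $v(F_2)-2m=n-2m\ge n/2$. Otherwise $m=\lfloor\eps n\rfloor$, and $v(F_2)-2m\ge(r-2)m\ge\eps n/2$.

\smallskip
\emph{Condition~\ref{A2}.} If $|U|=2m$, then by~\ref{A1} at least $v(F_1)+\eps n/2$ vertices lie outside $U$. Hence~\eqref{eq:cliques} lets us pick $t-m$ disjoint copies of $K_r$ in $G_1-U$, one after another.

\smallskip
\emph{Condition~\ref{A3}.} Let $J\subseteq F_2\setminus M$ have $v\ge2$ vertices. Since $J$ is $K_r$-free and has maximum degree at most $r-1$,
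\[
\frac{2e(J)}{v-1}\le
\begin{cases}
v & \text{if } v\le r-1,\\
r-2/(r-1) & \text{if } v=r,\\
(r-1)v/(v-1) & \text{if } v\ge r+1.
\end{cases}
\]
Each of these is at most $r-1/r$. So~\ref{A3} holds with $d=(r-1/r)/2$.

\smallskip
As $1/d>2/r$, we have $p/2=\omega(n^{-1/d}\log^2n)$. By Theorem~\ref{thm:tech}, whp $G\cup G_1\cup G_2$ contains a copy of $F$.
\end{proof}

\section{Powers of Hamilton Cycles}\label{sec:cycles}

Here Step~2 is not needed, since deleting a sparse matching already lowers the $1$-density.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $F$ be the $k$th power of the $n$-cycle, with vertex set $\mathbb{Z}_n$ and edges $\{x,x+i\}$ for $x\in\mathbb{Z}_n$ and $i\in[k]$. Put $\eps=\alpha/4$, $L=\lceil1/\eps\rceil$ and $m=\lfloor n/L\rfloor$. Let $M$ consist of the edges $\{jL,jL+1\}$ with $0\le j<m$. Take $F_1$ empty and $F_2=F$, so that~\ref{A1} and~\ref{A2} hold.

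To check~\ref{A3}, let $J\subseteq F\setminus M$ have $v\ge2$ vertices. Call a pair $(x,i)\in V(J)\times[k]$ \emph{missing} if $\{x,x+i\}\notin E(J)$. The number of missing pairs is $D=kv-e(J)$.

Start at any vertex of $J$ and walk forwards along edges $\{y,y+1\}$ of $J$. As $J$ avoids $M$, the walk stops after fewer than $2L$ steps, at a vertex $y$ with $(y,1)$ missing. Each such $y$ is reached from at most $2L$ starting points, so $D\ge v/(2L)$.

We also have $D\ge k+1$. This follows from the last bound if $v\ge2L(k+1)$. Otherwise, as $n$ is large, some $y\in V(J)$ has $y+1,\dots,y+k\notin V(J)$, which gives $k$ missing pairs. Let $x\ne y$ be the vertex of $J$ preceding $y$ in the cyclic order. Then $(x,2)$ is missing if $x+1=y$, and $(x,1)$ is missing if not.

Together these bounds give $D-k\ge D/(k+1)\ge\gamma v$, where $\gamma=1/(2L(k+1))$. Therefore
\[
e(J)=k(v-1)-(D-k)\le(k-\gamma)(v-1),
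\]
and~\ref{A3} holds with $d=k-\gamma$. By Theorem~\ref{thm:tech} with $\Delta=2k$, any positive $\eta<1/d-1/k$ has the required property.
\end{proof}

\section{Proofs of auxiliary lemmas}\label{sec:aux}

\subsection{From vertices to edges}

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
Regard a nonempty set $T\subseteq E(K_n)$ as a graph without isolated vertices, with $v$ vertices and $c$ components. Then $v\le2(v-c)$. If $T\subseteq\varphi(E(H))$, then $\varphi^{-1}$ restricts to an embedding of $T$ into $H$. We may therefore assume that such an embedding exists. Applying $m_1(H)\le d$ to each component then gives $|T|\le d(v-c)$.

There are at most $n^c\Delta^{v-c}$ embeddings of $T$ into $H$: place one vertex of each component and continue along a spanning tree. Each of them is a restriction of $\varphi^{-1}$ with probability at most $(\lambda/n)^v$. Since $q\le1$,
\[
\PP\big(T\subseteq\varphi(E(H))\big)\le n^c\Delta^{v-c}(\lambda/n)^v\le(\Delta\lambda^2/n)^{v-c}=q^{d(v-c)}\le q^{|T|}.\qedhere
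\]
\end{proof}

\subsection{Counting minimal remainders}

Let $X=E(K_n)$. For a family $\cH$ of subsets of $X$ and a set $W\subseteq X$, let $\cH_W$ consist of the inclusion-minimal members of $\{A\setminus W\colon A\in\cH\}$. Every member of $\cH$ contains a member of $\cH_W$. We write $\up{\cH}$ for the family of subsets of $X$ that contain a member of $\cH$.

The next lemma is the count of Park and Pham~\cite{PP}, with inclusion-minimal sets as in~\cite{TV}.

\begin{lemma}\label{lem:count}
Let $0<q\le\rho\le1$, let $W$ be a $\rho$-random subset of $X$, and suppose that all members of $\cH$ have size at most $\ell$. Then for every $j\ge0$,
\[
\EE\sum_{T\in\cH_W,\ |T|\ge j}q^{|T|}\le2^\ell(q/\rho)^j.
\]
\end{lemma}

\begin{proof}
For each $Z\in\up{\cH}$ fix a member $A_Z\in\cH$ with $A_Z\subseteq Z$. Consider a pair $(Y,T)$ with $Y\subseteq X$, $T\in\cH_Y$ and $|T|\ge j$, and put $Z=Y\cup T$. Then $Z\in\up{\cH}$ and $A_Z\setminus Y\subseteq T$. The minimality of $T$ forces $A_Z\setminus Y=T$, so $T\subseteq A_Z$. As $Y=Z\setminus T$, each $Z$ arises from at most $2^\ell$ pairs. The contribution of the pair to the expectation is
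\[
\PP(W=Y)\,q^{|T|}=\PP(W=Z)\,(1-\rho)^{|T|}(q/\rho)^{|T|}\le\PP(W=Z)\,(q/\rho)^j.
\]
Summing over $Z$ completes the proof.
\end{proof}

\subsection{The spread lemma}

We halve the sizes of the sets repeatedly, by an induction in the manner of~\cite{TV}.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Put $\rho=p/s$. We may assume that $4q\le\rho$, since otherwise the bound is trivial. Let $W_1,\dots,W_s$ be $\rho$-random subsets of $X$, independent of each other and of $S$, and let $V_i=W_1\cup\dots\cup W_i$. We show by induction on $i\in\{0,\dots,s\}$ that every family $\cG$ of subsets of $X$ of size less than $2^i$ satisfies
\begin{equation}\label{eq:induction}
\PP(S\in\up{\cG})\le\PP(V_i\in\up{\cG})+4iq/\rho.
\end{equation}
For $i=0$ the family $\cG$ is empty or equal to $\{\emptyset\}$, and the two probabilities agree.

Let $i\ge1$ and $j=2^{i-1}$. Condition on $W_i=W$, and let $\cG'$ consist of the members of $\cG_W$ of size less than $j$. Since $S$ is $q$-spread,
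\[
\PP(S\in\up{\cG})\le\PP(S\in\up{\cG'})+\sum_{T\in\cG_W,\ |T|\ge j}q^{|T|}.
\]
If $V_{i-1}\in\up{\cG'}$, then $V_{i-1}\cup W\in\up{\cG}$. So, by induction, the first term on the right is at most $\PP(V_{i-1}\cup W\in\up{\cG})+4(i-1)q/\rho$. Now average over $W$. By Lemma~\ref{lem:count} with $\ell=2j$, the sum has expectation at most $(4q/\rho)^j\le4q/\rho$. This proves~\eqref{eq:induction}.

All members of $\cH$ have size less than $n^2\le2^s$, and $S\in\cH$ always. Hence~\eqref{eq:induction} gives $\PP(V_s\in\up{\cH})\ge1-4s^2q/p$. The lemma follows, as $V_s$ is a $p'$-random subset of $X$ for some $p'\le s\rho=p$.
\end{proof}

\subsection{Cliques in large sets}

\begin{proof}[Proof of Lemma~\ref{lem:cliques}]
Put $j=\lfloor\beta n/r\rfloor\ge\beta n/(2r)$, and fix a set $U$ of $rj$ vertices. Let $H$ consist of $j$ disjoint copies of $K_r$, so that $m_1(H)=r/2$, and let $\varphi\colon V(H)\to U$ be a uniformly random bijection. By~\eqref{eq:uniform} and Lemma~\ref{lem:edges}, the set $S=\varphi(E(H))$ is $q$-spread with $q=C_0n^{-2/r}$, where $C_0$ depends only on $r$ and $\beta$. Let $\cH$ be the family of its possible values, let $W$ be the edge set of $\Gnp$, and take $C\ge C_0$.

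Since $S$ always contains a member of $\cH_W$, the union bound gives $\sum_{T\in\cH_W}q^{|T|}\ge1$ for every $W$. If $U$ contains no copy of $K_r$ in $\Gnp$, then every member of $\cH$ has an edge outside $W$ in each of its $j$ cliques, so all $T\in\cH_W$ have $|T|\ge j$. By Markov's inequality and Lemma~\ref{lem:count} with $\rho=p$ and $\ell=j\binom r2$, this happens with probability at most
\[
\Big(2^{\binom r2}C_0/C\Big)^j\le3^{-n},
\]
provided $C$ is large. There are at most $2^n$ choices for $U$, so whp each of them contains a copy of $K_r$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection*{Small maximum degrees}
The method of~\cite{BMPP} does not cover $\Delta=4$, because of triangles that must be attached by six edges to vertices embedded earlier. We never extend a fixed embedding across edges of $F$, so this case needs no separate treatment. The assumption $\Delta\ge2$ is needed for~\ref{A1}, where each clique must have a vertex outside its matching edge. It cannot be dropped from Theorem~\ref{thm:main}. Indeed, if $G$ has linearly many isolated vertices, then whp $G\cup G(n,C/n)$ has an isolated vertex, and hence no perfect matching.

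\subsection*{Universality}
B\"ottcher, Montgomery, Parczyk and Person conjecture that, in the setting of Theorem~\ref{thm:BMPP}, all graphs in $\cF(n,\Delta)$ appear simultaneously. Our proof does not give this. Property~\eqref{eq:cliques} does not depend on $F$, but the failure probability in Lemma~\ref{lem:spread} is far too large for a union bound over $\cF(n,\Delta)$.

\end{document}
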